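# Log canonical thresholds of nilpotent orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the log canonical threshold of the closure of a nilpotent orbit in the space of $n\times n$ matrices, or equivalently the growth of the dimensions of its jet schemes. Suppose that the orbit has $\ell$ Jordan blocks, the largest of size $p$. We determine the threshold asymptotically, by closed formulas, whenever $p\to\infty$ and $p\ell=o(n^2)$. This covers almost all orbits. We also compute it exactly for all hook orbits and all square-zero orbits. The proofs use the invariant factors of $s-X$, for an arc $X$, with respect to a one-parameter family of valuations.

## Introduction

The log canonical threshold of a subvariety measures its singularities. By a theorem of Mustață [Mus02], it also gives the rate at which the dimensions of the jet schemes grow. It is known for generic determinantal varieties [Joh03, Doc13, MSV14] and for Schubert varieties in Grassmannians [DN17].

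This paper treats the same problem for closures of nilpotent orbits.

Let $\mathfrak g$ be the space of complex $n\times n$ matrices. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ of $n$, let $Z_\lambda\subset\mathfrak g$ be the closure of the set of nilpotent matrices of Jordan type $\lambda$, with its reduced structure. We write
$$p=\lambda_1,\qquad \operatorname{lct}(\lambda)=\operatorname{lct}(\mathfrak g,Z_\lambda).$$
For the full nilpotent cone, Eisenbud and Frenkel showed that all jet schemes are irreducible [Mus01, Appendix], so the threshold is $n$. Moreau and Yu [MY16] showed that many other orbit closures have reducible jet schemes. Apart from the nilpotent cone and elementary cases such as the minimal orbit, we know of no earlier computation of $\operatorname{lct}(\lambda)$, exact or asymptotic.

### The asymptotic formulas

Write $x_+=\max\{x,0\}$. For $q\ge1$ let $N_q=\sum_l(\lambda_l-q)_+$. This is the rank of the $q$-th power of a matrix in the orbit. Define
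$$\varphi(x)=\max_{q\ge1}\frac{(x-q)_+}{N_q+q},\qquad
\kappa(\lambda)=\frac1{2p}+\sum_{k\ge2}\frac{\varphi(k)}{k^3-k}.$$
The number $\kappa(\lambda)$ lies between $1/(2p)$ and $1/p$.

**Theorem 0.1.** *For every partition $\lambda$ of $n$,*
$$-6n^2p^{-4/3}-2n\;\le\;\operatorname{lct}(\lambda)-\kappa(\lambda)\,n^2\;\le\;3n^2p^{-3/2}+p .$$
*In particular, $\operatorname{lct}(\lambda)\sim\kappa(\lambda)n^2$ when $p\to\infty$ and $p/n\to0$.*

The small Jordan blocks can affect the leading term. For instance, fix $q$, take $\lambda=(p,q,\dots,q)$, and let $p\to\infty$ with $p/n\to0$. Then
$$\operatorname{lct}(\lambda)\sim\Bigl(1+\frac1q\Bigr)\frac{n^2}{2p}.$$
When there are few blocks this effect disappears, and $p$ may be as large as $n$.

**Theorem 0.2.** *Let $\varepsilon=\max\{p^{-1/2},(\ell/n)^{1/2}\}$. Then*
$$\frac{n^2}{2p}+\frac p2\;\le\;\operatorname{lct}(\lambda)\;\le\;\min\{2,\,1+5\varepsilon\}\,\frac{n^2}{2p}+\frac p2 .$$

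For $\lambda=(p^r)$, the variety $Z_\lambda$ is the set of solutions of $X^p=0$, and it has codimension $n^2/p$. Its threshold is therefore asymptotic to half of its codimension as $p,r\to\infty$.

By a theorem of Erdős and Lehner [EL41], both $p$ and $\ell$ are asymptotic to $\sqrt{6n}\,\log n/(2\pi)$ for almost all partitions of $n$. Hence, for almost all nilpotent orbits,
$$\operatorname{lct}(\lambda)\sim\frac{\pi}{\sqrt6}\,\frac{n^{3/2}}{\log n}.$$

### Two exact formulas

**Theorem 0.3.** *Let $\lambda=(p,1^b)$ be a hook, so that $n=p+b$. Then*
$$\operatorname{lct}(\lambda)=n+b+\min_{L=1,\dots,p}\Bigl\{\frac{b^2}{L}+\frac{L-1}{2}\Bigr\}.$$

For example, $Z_{(7,1^5)}$ has codimension $42$ and threshold $165/7$.

**Theorem 0.4.** *Let $\lambda=(2^r,1^{n-2r})$ with $r\ge1$. Then*
$$\operatorname{lct}(\lambda)=\frac{n^2}2+\begin{cases}1/2&\text{if $n$ is odd,}\\ 1/(r+1)&\text{if $n$ is even and $n>2r$,}\\ 0&\text{if $n=2r$.}\end{cases}$$

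We do not obtain an exact formula for every $\lambda$. The asymptotic formulas also leave out two ranges: bounded $p$, and $p$ and $\ell$ both comparable to $n$. In those ranges, outside Theorems 0.3 and 0.4, we determine the threshold only up to a factor of two.

### The method

Sorting arcs by invariant factors, and so turning a threshold into a linear optimization problem, is the technique of Docampo [Doc13] and Docampo–Nigro [DN17]. Here the invariant factors of an arc $X$ do not determine its contact with $Z_\lambda$. We use instead those of $s-X$, where the variable $s$ is given order $\sigma$, and we follow them as $\sigma$ varies. The main step is Proposition 3.3, which converts contact with $Z_\lambda$ into linear inequalities for these invariant factors.

The lower bounds then come from comparison with one log canonical divisor, a strategy used for determinantal ideals in [MSV14]. The upper bounds come from arcs built by contracting a chain of Slodowy slices.

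## 1. Arcs and thresholds

We recall the facts about arcs that we need; see [Mus02, ELM04].

### Cylinders

Let $Y$ be a smooth complex variety, and let $Y_\infty$ be its set of arcs, that is, of $\mathbb C[[t]]$-points. The *center* of an arc is its value at $t=0$. We write $\operatorname{ord}$ for the order in $t$. The order of a matrix is the least order of its entries.

A *cylinder* is the inverse image in $Y_\infty$ of a constructible subset of a jet scheme. Its codimension is the codimension of that subset. We use two standard properties.

1. A smooth surjective morphism of smooth varieties is surjective on arcs. Images and inverse images of cylinders under it are cylinders. Taking inverse images preserves codimension, and so taking images does not increase it.
2. Multiplying the coordinates of arcs in affine space by $t^{a_1},\dots,t^{a_N}$, with $a_i\ge0$, sends cylinders to cylinders and raises codimension by $\sum a_i$.

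### Thresholds

For a closed subscheme $Z\subset Y$, let $\operatorname{Cont}^{\ge m}(Z)$ be the cylinder of arcs on which the ideal of $Z$ has order at least $m$. Mustață's theorem states that
$$\operatorname{lct}(Y,Z)=\min_{m\ge1}\frac{\operatorname{codim}\operatorname{Cont}^{\ge m}(Z)}{m}.\tag{1.1}$$
We also use that the threshold at the origin is lower semicontinuous in families of polynomials [Mus02].

## 2. Nilpotent orbits and their equations

Fix $\lambda$. For $0\le i\le n$ put $\Lambda_i=\lambda_1+\dots+\lambda_i$, where $\lambda_l=0$ for $l>\ell$. Then
$$\Lambda_i\le qi+N_q,\qquad\text{with equality if }q=\lambda_i.\tag{2.1}$$
Put $r_q=N_q+q$. Since $r_q\ge p$, the function $\varphi$ is convex with slopes in $[0,1/p]$, and $\varphi(1)=0$.

### Equations

Let $c_j(X)$ be the sum of the principal $j\times j$ minors of $X$. The following theorem was conjectured by Tanisaki [Tan82] and proved by Weyman [Wey89].

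**Theorem 2.1.** *The ideal of $Z_\lambda$ is generated by the coefficients of $s^j$ in the $(n-i)\times(n-i)$ minors of $s-X$, for $0\le i<\ell$ and $j<n-\Lambda_i$.*

It is convenient to work with the resolvent
$$(s-X)^{-1}=\sum_{k\ge1}X^{k-1}s^{-k}.$$
For an arc $X\in\mathfrak g_\infty$, let $\nu_i(k)$ be the least order of the coefficient of $s^{-k}$ in an $i\times i$ minor of the resolvent. Then $\nu_i(k)\ge0$, $\nu_i(i)=0$, and $\nu_i(k)=\infty$ for $k<i$.

**Corollary 2.2.** *An arc $X$ lies in $\operatorname{Cont}^{\ge m}(Z_\lambda)$ if and only if*

1. *$\operatorname{ord}c_j(X)\ge m$ for $1\le j\le n$, and*
2. *$\nu_i(k)\ge m$ for $1\le i<\ell$ and $k>\Lambda_i$.*

*In that case (2) holds for all $1\le i\le n$.*

*Proof.* For a matrix in the orbit, the Smith form of $s-X$ over $\mathbb C[s]$ has entries $s^{\lambda_1},\dots,s^{\lambda_n}$. The $i\times i$ minors of its resolvent therefore lie in $s^{-\Lambda_i}\mathbb C[s]$. This gives necessity, for all $i$.

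Conversely, (1) gives $\det(s-X)\equiv s^n \pmod{t^m}$. By Jacobi's identity, each $(n-i)\times(n-i)$ minor of $s-X$ is $\pm\det(s-X)$ times an $i\times i$ minor of the resolvent. So (1) and (2) make the generators in Theorem 2.1 vanish modulo $t^m$. ∎

### A log canonical divisor

Let $\Delta_k$ be the upper left $k\times k$ minor, and set
$$\Theta=c_1c_2\cdots c_n\cdot\Delta_1\Delta_2\cdots\Delta_{n-1}.$$
This polynomial is modeled on the Frobenius splitting of the nilpotent cone by Mehta and van der Kallen [MvdK92]. The next proof is the usual degeneration to a squarefree monomial.

**Lemma 2.3.** *Suppose that $\operatorname{ord}\Theta(X)\ge cm$ for all $m$ and all $X\in\operatorname{Cont}^{\ge m}(Z_\lambda)$. Then $\operatorname{lct}(\lambda)\ge c$.*

*Proof.* Give the entry $x_{ab}$ the weight $n^3(a+b)+(a-b)^2$. In a principal minor, the antidiagonal term is the unique heaviest one. In $c_j$, the heaviest term is the antidiagonal of the lower right $j\times j$ minor.

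Thus $\Delta_k$ contributes the entries with $a+b=k+1$, and $c_j$ contributes those with $a+b=2n+1-j$. The heaviest term of $\Theta$ is $\pm\prod_{a,b}x_{ab}$.

Rescaling the variables degenerates $\Theta$ to this monomial. By semicontinuity, $\Theta$ has threshold $1$ at the origin. It is homogeneous, so its global threshold is also $1$. Now (1.1), applied to $\Theta$, gives $\operatorname{codim}\operatorname{Cont}^{\ge m}(Z_\lambda)\ge cm$. ∎

### A summation formula

Let $\psi$ be a convex function on $[1,\infty)$ with $\psi(1)=0$. Suppose that it is affine between consecutive integers and has bounded nonnegative slopes. Then $\psi(x)=\sum_{q\ge1}\rho_q(x-q)_+$ with $\rho_q\ge0$, and $\sum\rho_q$ is its limiting slope. Summation by parts, using $\frac{2}{k^3-k}=\frac1{k-1}-\frac2k+\frac1{k+1}$, gives
$$\sum_{k\ge2}\frac{\psi(k)}{k^3-k}=\sum_{q\ge1}\frac{\rho_q}{2q}.\tag{2.2}$$

## 3. Invariant factors of the resolvent

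Throughout this section we fix an arc $X\in\operatorname{Cont}^{\ge m}(Z_\lambda)$. Since $X^p\equiv0\pmod{t^m}$, its eigenvalues have order at least $m/p$. Hence
$$\operatorname{ord}X^k\ge m\lfloor k/p\rfloor,\qquad \operatorname{ord}c_j(X)\ge m\max\{1,j/p\}.\tag{3.1}$$

### The profile of an arc

For a real number $0\le\sigma<m/p$, let $v_\sigma$ be the Gauss valuation of $\mathbb C((t))(s)$ given by
$$v_\sigma\Bigl(\sum a_js^j\Bigr)=\min_j\{\operatorname{ord}a_j+j\sigma\}.$$
Over its valuation ring, $s-X$ is equivalent to a diagonal matrix. Let
$$\beta_1(\sigma)\ge\dots\ge\beta_n(\sigma)\ge0$$
be the valuations of the diagonal entries. Put $B_i=\beta_1+\dots+\beta_i$ and $B_0=0$. Then $-B_i(\sigma)$ is the least valuation of an $i\times i$ minor of the resolvent.

By (3.1), the series for the resolvent converges for $v_\sigma$. Therefore
$$B_i(\sigma)=\max_k\{k\sigma-\nu_i(k)\}\qquad(1\le i\le n).\tag{3.2}$$
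So $B_i$ is convex and piecewise affine, with integer slopes and $B_i(0)=0$. It has finitely many pieces on each compact subinterval of $[0,m/p)$. Let $k_i(\sigma)$ be its right derivative. For $i\ge1$, this is the largest $k$ attaining the maximum in (3.2).

**Definition 3.1.** An index $i$ is *excessive* at $\sigma$ if $k_i(\sigma)>\Lambda_i$.

The index $0$ is never excessive. An excessive index stays excessive as $\sigma$ increases. By Corollary 2.2,
$$B_i(\sigma)\le k_i(\sigma)\,\sigma-m\qquad\text{if $i$ is excessive at $\sigma$.}\tag{3.3}$$

**Lemma 3.2.** *If $i$ is excessive at $\sigma$, then $\Lambda_i\sigma\ge m$.*

*Proof.* Put $z=1/s$. The matrix $A=\bigwedge^i(1-zX)$ is a polynomial in $z$ of degree at most $i$, with coefficients over $\mathbb C[[t]]$. In its inverse $H$, the coefficient of $z^d$ has order $\nu_i(i+d)$.

Write $H=H'+H''$, where $H'$ consists of the terms of degree at most $\Lambda_i-i$. Then
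$$P=AH''=1-AH'$$
is divisible by $t^m$, by the first expression. It is a polynomial of degree at most $\Lambda_i$, by the second. So $v_\sigma(P)\ge m-\Lambda_i\sigma$.

If this number is positive, the identity $H''=HP$ gives $v_\sigma(H'')>v_\sigma(H)$. Then the maximum in (3.2) is not attained at any $k>\Lambda_i$. ∎

### The main estimate

**Proposition 3.3.** *Let $q\ge1$, and put $\tilde r_q=r_q+4(qr_q^2)^{1/3}$. Then, for $0\le i\le n$,*
$$B_i(m/\tilde r_q)\le(qi+N_q)\,m/\tilde r_q .$$

*Proof.* Write $N=N_q$, $r=r_q$ and $E=2(qr^2)^{1/3}$. Note that $E\le2r$. Put
$$\sigma_1=\frac m{r+2E}=\frac m{\tilde r_q},\qquad \sigma_2=\frac m{r+E}<\frac mp .$$

We claim that, for $\sigma\le\sigma_1$, every index $i$ that is excessive at $\sigma$ satisfies $\beta_i(\sigma)\le q\sigma$.

Suppose that this fails at $\sigma_0\le\sigma_1$. Then $\sigma_0>0$, because $\beta_i(0)=0$. For $\sigma\in[\sigma_0,\sigma_2]$, let $i(\sigma)$ be the least excessive index, and set
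$$y(\sigma)=\beta_{i(\sigma)}(\sigma)-q\sigma .$$
Then $y(\sigma_0)>0$. The function $i(\sigma)$ is nonincreasing and right continuous. So $y$ is piecewise affine and right continuous, and it can jump only upward.

Consider a point $\sigma$ with $y(\sigma)>0$, and write $i=i(\sigma)$. We have $B_i\ge i\beta_i>qi\sigma$, so (3.3) gives
$$k_i-qi>m/\sigma\ge r+E .$$
The index $i-1$ is not excessive, so $k_{i-1}-q(i-1)\le N$ by (2.1). The right derivative of $y$ is therefore $k_i-k_{i-1}-q>E$. It follows that $y$ remains positive, and that
$$y(\sigma_2)\ge E(\sigma_2-\sigma_1)=\frac{E^2}{r+2E}\,\sigma_2.\tag{3.4}$$

Now let $i=i(\sigma_2)$. The index $i-1$ is not excessive anywhere on $[0,\sigma_2]$. Hence
$$(i-1)\beta_i(\sigma_2)\le B_{i-1}(\sigma_2)\le\Lambda_{i-1}\sigma_2\le\bigl(q(i-1)+N\bigr)\sigma_2,$$
which says that
$$(i-1)\,y(\sigma_2)\le N\sigma_2.\tag{3.5}$$
On the other hand, Lemma 3.2 and (2.1) give $qi+N\ge m/\sigma_2=N+q+E$. Thus $i-1\ge E/q$. Combining this with (3.4) and (3.5), we get
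$$E^3\le qN(r+2E)\le5qr^2 .$$
But $E^3=8qr^2$. This contradiction proves the claim.

Finally, consider
$$\Psi(\sigma)=\sum_{l}\bigl(\beta_l(\sigma)-q\sigma\bigr)_+=\max_{0\le i\le n}\{B_i(\sigma)-qi\sigma\}.$$
This function is continuous, and $\Psi(0)=0$. Away from finitely many points of $[0,\sigma_1]$, its derivative is $k_i-qi$, where $i$ is the number of $l$ with $\beta_l(\sigma)>q\sigma$. By the claim, this $i$ is not excessive, so the derivative is at most $N$ by (2.1). Hence $\Psi(\sigma_1)\le N\sigma_1$, which is the assertion. ∎

### Integrality of the slopes

To obtain the correct constant in Theorem 0.1, we must also use that the slopes of $B_i$ are integers. For $0\le i\le n$ and real $x\ge0$, put
$$T_i(x)=\sup_{0\le\sigma<m/p}\{x\sigma-B_i(\sigma)\}.$$
This number is finite and nonnegative, and $T_0(0)=0$.

**Lemma 3.4.** *For integers $k\ge1$ and $a,b\ge0$ with $a+b\le n$,*
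$$T_{a+b}\bigl(ak+b(k+1)\bigr)\ge T_a(ak)+T_b\bigl(b(k+1)\bigr).$$

*Proof.* Let $j$ be an integer and $x\in[j,j+1]$. The function $x\sigma-B_i(\sigma)$ is nondecreasing while $k_i\le j$, and nonincreasing afterwards. So its supremum is reached at a point, or in a limit, that does not depend on $x$. Thus $T_i$ is affine on $[j,j+1]$.

Since $B_{i-1}+B_{i+1}\le2B_i$, we also have
$$T_{i-1}(x)+T_{i+1}(x')\ge2\,T_i\Bigl(\frac{x+x'}2\Bigr).$$
Let $F(a,b)$ denote the left side of the lemma, and put $x=ak+b(k+1)$. For $a+b+2\le n$, these two facts give
$$F(a,b)+F(a+1,b+1)\ge2\,T_{a+b+1}\bigl(x+k+\tfrac12\bigr)=F(a+1,b)+F(a,b+1).$$
Summing over the unit squares of a rectangle gives $F(a,b)+F(0,0)\ge F(a,0)+F(0,b)$, and $F(0,0)=0$. ∎

## 4. The lower bounds

The lower bound in Theorem 0.2 needs only the characteristic polynomial. By (3.1) and Lemma 2.3,
$$\operatorname{lct}(\lambda)\ge\sum_{j=1}^n\max\{1,j/p\}=\frac{n(n+1)}{2p}+\frac{p-1}2\ge\frac{n^2}{2p}+\frac p2 .$$
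For Theorem 0.1 we add the contribution of the minors $\Delta_k$.

*Proof of the lower bound in Theorem 0.1.* Let $\psi$ be affine between consecutive integers, with
$$\psi(k)=\max_{q\ge1}\frac{(k-q)_+}{\tilde r_q}\qquad(k=1,2,\dots).$$
It is convex, so $\psi(x)=\sum\rho_q(x-q)_+$ with $\rho_q\ge0$ and $\sum\rho_q\le1/p$.

Let $X\in\operatorname{Cont}^{\ge m}(Z_\lambda)$. Take $\sigma=m/\tilde r_q$ in the definition of $T_i$. Proposition 3.3 and the inequality $N_q\le\tilde r_q$ give
$$T_i(ik)\ge m\bigl(i\psi(k)-1\bigr)$$
for all integers $k\ge1$.

Given $1\le i<n$, put $k=\lfloor n/i\rfloor$, and write $n=ak+b(k+1)$ with $a,b\ge0$ and $a+b=i$. Lemma 3.4 gives
$$T_i(n)\ge m\bigl(a\psi(k)+b\psi(k+1)-2\bigr)=m\Bigl(\sum_q\rho_q(n-qi)_+-2\Bigr).$$

By (3.1) we have $v_\sigma(\det(s-X))=n\sigma$. By Jacobi's identity, every $(n-i)\times(n-i)$ minor of $s-X$ then has valuation at least $n\sigma-B_i(\sigma)$. The same bound holds for the order of its constant term in $s$. Therefore
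$$\operatorname{ord}\Delta_{n-i}(X)\ge T_i(n).$$

The trapezoid rule for a convex function gives $\sum_{i\ge1}(n-qi)_+\ge n^2/(2q)-n/2$. Adding the orders of all the factors of $\Theta$, and using (2.2), we find
$$\frac{\operatorname{ord}\Theta(X)}m\ge\frac{n(n+1)}{2p}+\sum_q\rho_q\Bigl(\frac{n^2}{2q}-\frac n2\Bigr)-2n\ge n^2\Bigl(\frac1{2p}+\sum_{k\ge2}\frac{\psi(k)}{k^3-k}\Bigr)-2n .$$

It remains to compare $\psi$ with $\varphi$. For $q<k$,
$$\frac{k-q}{r_q}-\frac{k-q}{\tilde r_q}\le\frac{k-q}{r_q}\cdot4\Bigl(\frac q{r_q}\Bigr)^{1/3}\le4(k-1)k^{1/3}p^{-4/3}.$$
Hence
$$\sum_{k\ge2}\frac{\varphi(k)-\psi(k)}{k^3-k}\le4p^{-4/3}\sum_{k\ge2}k^{-5/3}\le6p^{-4/3},$$
and Lemma 2.3 finishes the proof. ∎

## 5. Constructing arcs using transverse slices

We now produce cylinders of small codimension that have high contact with $Z_\lambda$. Let $G=\mathrm{GL}_n$ act on $\mathfrak g$ by conjugation.

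### One contraction

For $1\le q\le n$, let $O_q$ be the nilpotent orbit with $\lfloor n/q\rfloor$ blocks of size $q$ and at most one smaller block. It is dense in $\{X^q=0\}$. Its codimension $d_q$ is the sum of the squares of the $q$ column lengths of its partition. These lengths differ by at most one, so
$$d_q\le n^2/q+q/4.\tag{5.1}$$

Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in O_q$, taking the zero triple for $q=1$. Let $S=e+\ker\operatorname{ad}f$ be the Slodowy slice. We recall its properties from [Slo80, §7.4].

The map $G\times S\to\mathfrak g$ is smooth. Its image $U_q$ is open and $G$-stable, so it contains $O_{q'}$ for all $q'\ge q$. The formula
$$\tau*Y=\tau^2\,\tau^{-h}Y\tau^{h}$$
defines an action of $\mathbb G_m$ on $S$ that fixes $e$. Each irreducible $\mathfrak{sl}_2$-summand of $\mathfrak g$, of dimension $d$, contributes one coordinate of weight $d+1$. The weights are therefore positive, and their sum is $n^2+d_q$.

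**Lemma 5.1.** *Let $C$ be a nonempty $G_\infty$-stable cylinder of arcs centered in $U_q$, and let $a\ge1$ be an integer. There is a nonempty $G_\infty$-stable cylinder $C'$ of arcs centered in $O_q$ with*
$$\operatorname{codim}C'\le\operatorname{codim}C+a(n^2+d_q),$$
*and with the following property. For each $X\in C'$ there is $Y\in C$ such that, for all $j,k\ge1$,*
$$c_j(X)=t^{2aj}c_j(Y),\qquad \operatorname{ord}X^{k-1}\ge2a(k-q)+\operatorname{ord}Y^{k-1}.$$

*Proof.* The inverse image of $C$ in $G_\infty\times S_\infty$ is $G_\infty\times(C\cap S_\infty)$. So the codimension of $C\cap S_\infty$ in $S_\infty$ equals $\operatorname{codim}C$. Define
$$C'=G_\infty\cdot\bigl(t^a*(C\cap S_\infty)\bigr).$$
The properties of cylinders in Section 1 give the bound on the codimension. The centers lie in $O_q$ because all the weights are positive.

The eigenvalues of $h$ lie between $-(q-1)$ and $q-1$. So conjugation by $t^{ah}$ lowers the order of a matrix by at most $2a(q-1)$. This gives the inequality for $X^{k-1}$. The formula for $c_j$ follows from homogeneity. ∎

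### A chain of contractions

**Proposition 5.2.** *Let $\rho_1,\dots,\rho_n$ be nonnegative rational numbers with sum $\rho>0$. Suppose that*
$$\sum_q\rho_q(\Lambda_i+1-qi)_+\ge1\qquad\text{for }1\le i<\ell.\tag{5.2}$$
*Then*
$$\operatorname{lct}(\lambda)\le\sum_q\rho_q\,\frac{n^2+d_q}2+\sum_{j=1}^n(1-j\rho)_+ .$$

*Proof.* Choose $m$ such that all $m\rho_q$ are even integers. Let $Q$ be the largest index with $\rho_Q>0$. Start with the arcs $Y$ that are centered at a regular matrix in $U_Q$ and satisfy
$$\operatorname{ord}c_j(Y)\ge m(1-j\rho)\qquad(1\le j\le n).$$
The map $(c_1,\dots,c_n)$ is smooth at regular matrices, and $U_Q$ contains the regular nilpotent orbit. So these arcs form a nonempty $G_\infty$-stable cylinder of codimension $m\sum_j(1-j\rho)_+$.

Apply Lemma 5.1 with $a=m\rho_q/2$ for each $q$ with $\rho_q>0$, in decreasing order of $q$. This is allowed because $O_{q'}\subset U_q$ for $q'\ge q$. The resulting cylinder has codimension at most $m$ times the claimed bound. Its arcs satisfy
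$$\operatorname{ord}c_j(X)\ge m,\qquad\operatorname{ord}X^{k-1}\ge m\sum_q\rho_q(k-q)_+ .$$
The second inequality is proved one step at a time. At the step indexed by $q$, the lemma gives the required bound for $k\ge q$, and for $k<q$ the required bound is $0$.

The coefficient of $s^{-k}$ in an $i\times i$ minor of the resolvent is a signed sum of products of entries of $X^{k_1-1},\dots,X^{k_i-1}$, with $k_1+\dots+k_i=k$. Therefore
$$\nu_i(k)\ge m\sum_q\rho_q(k-qi)_+ .$$
By (5.2) and Corollary 2.2, the cylinder lies in $\operatorname{Cont}^{\ge m}(Z_\lambda)$. Now use (1.1). ∎

## 6. The upper bounds

*Proof of the upper bound in Theorem 0.1.* Put $Q=\lceil\sqrt p\,\rceil$. Let $g$ agree with $\varphi$ at $1,\dots,Q$, be affine between these points, and have slope $1/p$ on $[Q,\infty)$. Then
$$g(x)=\sum_{q\le Q}\rho_q(x-q)_+,\qquad\rho_q\ge0,\qquad\sum\rho_q=1/p .$$
For $x\ge1$ we have
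$$\max\{\varphi(x),(x-Q)/p\}\le g(x)\le(x-1)/p .$$

The left side of (5.2) equals $i\,g((\Lambda_i+1)/i)$. We check that it is at least $1-(Q-1)/p$.

- If $q=\lambda_i\le Q$, then $g\ge\varphi$ and (2.1) give the lower bound $(N_q+1)/r_q=1-(q-1)/r_q$.
- If $\lambda_i>Q$, then $\Lambda_i+1-Qi\ge p+1-Q$, and we use $g(x)\ge(x-Q)/p$.

So the numbers $\theta\rho_q$ satisfy (5.2), where
$$\theta=\frac p{p-Q+1}\le1+2p^{-1/2}.$$

Put $\kappa_0=\frac1{2p}+\sum_{k\ge2}g(k)/(k^3-k)$. Then $\kappa_0\le1/p$, and
$$\kappa_0\le\kappa(\lambda)+\frac1p\sum_{k>Q}\frac1{k(k+1)}\le\kappa(\lambda)+p^{-3/2}.$$
Proposition 5.2, together with (5.1) and (2.2), gives
$$\operatorname{lct}(\lambda)\le\theta\kappa_0n^2+\frac{\theta Q}{8p}+\frac p2\le\kappa(\lambda)n^2+3n^2p^{-3/2}+p .\qquad∎$$

*Proof of the upper bound in Theorem 0.2.* Let $q\ge1$ be such that
$$L=\min\{p-q,\;n-q\ell\}+1$$
is positive. The function $i\mapsto\Lambda_i+1-qi$ is concave, so it is at least $L$ for $1\le i\le\ell$. Apply Proposition 5.2 with $\rho_q=1/L$ and all other coefficients zero. This gives
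$$\operatorname{lct}(\lambda)\le\frac{n^2+d_q}{2L}+\frac{L-1}2 .$$

For $q=1$ we have $L=p$, and so $\operatorname{lct}(\lambda)\le n^2/p+p/2$. This proves the theorem when $\varepsilon\ge1/5$.

When $\varepsilon<1/5$, take $q=\lfloor1/\varepsilon\rfloor$. Then $q\le\varepsilon p$ and $q\ell\le\varepsilon n$, so $(1-\varepsilon)p\le L\le p$. By (5.1), $d_q\le5n^2/(4q)\le\frac52\varepsilon n^2$. The result follows from
$$\frac{1+\frac52\varepsilon}{1-\varepsilon}\le1+5\varepsilon .\qquad∎$$

## 7. Hooks and square-zero matrices

For these two families, the invariant factors of $X$ itself are enough.

### Hooks

Let $\lambda=(p,1^b)$. For $1\le i<\ell$, each generator in Theorem 2.1 is a linear combination of minors of $X$ of size at least $p$. So the ideal of $Z_\lambda$ is generated by the $c_j$ and the $p\times p$ minors.

*Proof of Theorem 0.3.* Fix $1\le L\le p$. The arcs whose center has rank at most $p-L$ form an irreducible closed cylinder of codimension $(b+L)^2$. On it, every $j\times j$ minor has order at least $(j-p+L)_+$. In particular, the $p\times p$ minors have order at least $L$.

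On this cylinder, the conditions $\operatorname{ord}c_j\ge L$ amount to at most $L(p-L)+\binom L2$ further equations. The zero arc satisfies them. By Krull's theorem,
$$\operatorname{codim}\operatorname{Cont}^{\ge L}(Z_\lambda)\le(b+L)^2+L(p-L)+\binom L2 .$$
Dividing by $L$ gives the upper bound.

For the lower bound, let $X\in\operatorname{Cont}^{\ge m}(Z_\lambda)$ have Smith form $\operatorname{diag}(t^{a_1},\dots,t^{a_n})$, with $a_1\le\dots\le a_n\le\infty$. Put $S_j=a_1+\dots+a_j$. Then $S_p\ge m$, so the number $\sigma=\min\{a_p/m,1\}$ lies in $[1/p,1]$. Since the $a_j$ are nondecreasing,
$$S_j\ge m\bigl(1+(j-p)\sigma\bigr)_+\qquad\text{for all }j .$$
We have $\operatorname{ord}c_j\ge\max\{m,S_j\}$ and $\operatorname{ord}\Delta_j\ge S_j$. Summing these bounds gives
$$\frac{\operatorname{ord}\Theta(X)}m\ge n+b+\sigma b^2+\sum_{u=1}^{p-1}(1-u\sigma)_+ .$$
The right side is affine in $\sigma$ between consecutive points $1/L$. Its value at $\sigma=1/L$ is $n+b+b^2/L+(L-1)/2$. Lemma 2.3 now gives the lower bound. ∎

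### Square-zero matrices

Let $\lambda=(2^r,1^{n-2r})$. The trace, the entries of $X^2$, and the minors of size $r+1$ vanish on $Z_\lambda$. Conversely, suppose that they vanish modulo $t^m$. Then so do the $c_j$, by Newton's identities, and the resolvent is congruent to $s^{-1}+Xs^{-2}$. Since $\Lambda_i=i+\min\{i,r\}$ for $i\le\ell$, Corollary 2.2 shows that the contact is at least $m$.

*Proof of Theorem 0.4.* We work with matrices over $R=\mathbb C[t]/(t^m)$. As in [Doc13], we stratify them by their Smith form
$$D=\operatorname{diag}(t^{a_1},\dots,t^{a_n}),\qquad 0\le a_1\le\dots\le a_n\le m .$$
The stratum of $D$ is an orbit of $G(R)\times G(R)$. Its tangent space at $D$ is $\mathfrak g(R)D+D\mathfrak g(R)$, so its codimension is $\sum_{i,j}\min\{a_i,a_j\}$.

The map $(P,U)\mapsto PDUP^{-1}$ from $G(R)\times G(R)$ onto the stratum is smooth. In these coordinates the equations of $Z_\lambda$ become
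$$a_1+\dots+a_{r+1}\ge m,\qquad DUD=0,\qquad\operatorname{tr}(DU)=0 .$$
The last two conditions are linear in $U$. The equation $DUD=0$ has codimension $\sum_{i,j}(m-a_i-a_j)_+$. On its solutions, the trace takes all values in the ideal generated by the elements $t^{\max\{a_i,m-a_i\}}$. This ideal has dimension
$$u=\max_i\min\{a_i,m-a_i\}.$$

For $0<y<m/2$, let $\epsilon_y(a)$ be $-1$ if $a<y$, be $1$ if $a>m-y$, and be $0$ otherwise. Checking the positions of $a,a'\in[0,m]$ relative to $m/2$ gives
$$\min\{a,a'\}+(m-a-a')_+=\frac m2+\int_0^{m/2}\epsilon_y(a)\,\epsilon_y(a')\,dy .$$
So the part of the contact locus in the stratum of $D$, when nonempty, has codimension $mn^2/2+\delta$, where
$$\delta=u+\int_0^{m/2}\Bigl(\sum_i\epsilon_y(a_i)\Bigr)^2dy .$$
For $u<y<m/2$, every $\epsilon_y(a_i)$ is nonzero, and it equals $-1$ exactly when $a_i\le u$.

*The case $n=2r$.* We have $\delta\ge0$. Equality is attained for $m=1$, because $\operatorname{codim}Z_\lambda=n^2/2$.

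*The case $n$ odd.* The integrand is at least $1$ for $y>u$, so $\delta\ge m/2$. Equality is attained for $m=2$ and $a_1=\dots=a_n=1$, with $U$ any invertible matrix of trace zero.

*The case $n$ even and $n>2r$.* If $u\ge m/(r+1)$, then $\delta\ge m/(r+1)$. Otherwise the condition $a_1+\dots+a_{r+1}\ge m$ shows that at most $r$ of the $a_i$ are at most $u$. The integrand is then at least $(n-2r)^2\ge1$ for $y>u$, and so $\delta\ge m/2\ge m/(r+1)$.

For equality, take $m=r+1$, let half of the $a_i$ equal $1$ and half equal $r$, and let $U$ be the antidiagonal permutation matrix. The three conditions hold, the integrand vanishes, and $\delta=u=1$.

In each case the theorem follows from (1.1). ∎

## References

[DN17] R. Docampo and A. Nigro, *The arc space of the Grassmannian*, Adv. Math. 306 (2017).

[Doc13] R. Docampo, *Arcs on determinantal varieties*, Trans. Amer. Math. Soc. 365 (2013).

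[EL41] P. Erdős and J. Lehner, *The distribution of the number of summands in the partitions of a positive integer*, Duke Math. J. 8 (1941).

[ELM04] L. Ein, R. Lazarsfeld and M. Mustață, *Contact loci in arc spaces*, Compos. Math. 140 (2004).

[Joh03] A. A. Johnson, *Multiplier ideals of determinantal ideals*, Ph.D. thesis, University of Michigan, 2003.

[MSV14] L. E. Miller, A. K. Singh and M. Varbaro, *The F-pure threshold of a determinantal ideal*, Bull. Braz. Math. Soc. 45 (2014).

[Mus01] M. Mustață, *Jet schemes of locally complete intersection canonical singularities*, with an appendix by D. Eisenbud and E. Frenkel, Invent. Math. 145 (2001).

[Mus02] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. 15 (2002).

[MvdK92] V. B. Mehta and W. van der Kallen, *A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices*, Compositio Math. 84 (1992).

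[MY16] A. Moreau and R. W. T. Yu, *Jet schemes of the closure of nilpotent orbits*, Pacific J. Math. 281 (2016).

[Slo80] P. Slodowy, *Simple singularities and simple algebraic groups*, Lecture Notes in Math. 815, Springer, 1980.

[Tan82] T. Tanisaki, *Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups*, Tôhoku Math. J. 34 (1982).

[Wey89] J. Weyman, *The equations of conjugacy classes of nilpotent matrices*, Invent. Math. 98 (1989).
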